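# A Short Proof of the Moderate Deviations Theorem in Channel Coding

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the moderate deviations theorem of Altuğ and Wagner, for every discrete memoryless channel with positive dispersion and over the whole moderate deviations range. The converse selects one codeword with Fano's inequality and then applies Hölder's inequality twice. The only analytic estimate needed, in either direction, is the second-order Taylor expansion of the moment generating function of a bounded random variable.

## I. INTRODUCTION

A block code is judged by its length, its rate and its probability of error, and these cannot all be improved at once. Suppose that a code of length $n$ operates within $\epsilon_n$ of the capacity of a discrete memoryless channel, where $\epsilon_n$ vanishes more slowly than $1/\sqrt n$. How small can its error probability be? The answer, in the form given by Altuğ and Wagner [1], is

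$$\exp\left\{-(1+o(1))\frac{n\epsilon_n^2}{2\sigma^2(W)}\right\},$$

where $\sigma^2(W)$ is the dispersion of the channel. Our aim is to prove this by elementary means.

The theorem connects two classical refinements of Shannon's coding theorem [2]. Error exponents [3], [4] describe a fixed gap to capacity, and the normal approximation [5]–[7] describes a gap of order $1/\sqrt n$. The intermediate range was first treated for channels with positive transition probabilities [8]. Polyanskiy and Verdú [9] removed that restriction, and [1] did so by a different method.

Most of the work in these proofs lies in the converse. The argument of [1] passes to a constant composition code, proves a strong converse for auxiliary channels, and changes measure to obtain a sphere-packing bound. It then expands the sphere-packing exponent at capacity, which requires the joint continuity of three derivatives of Gallager's function. The argument of [9] combines the finite block length bounds of [7] with Rozovsky's lower bound on tail probabilities [10]. Both approaches have been extended to classical-quantum channels, the first by Cheng and Hsieh [11] and the second by Chubb, Tan and Tomamichel [12]. Higher-order terms are studied in [13].

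The converse given here needs no reduction to constant composition, no error exponent function, and no lower bound on tail probabilities. It has two steps. First, Fano's inequality shows that a good code contains a codeword whose log-likelihood ratio, relative to the capacity-achieving output distribution, has variance at least $n(\sigma^2(W)-o(1))$. Second, we split the moment generating function of that log-likelihood ratio according to whether decoding succeeds, and we apply Hölder's inequality to each part. The constant then comes from the same Taylor expansion as in the direct part.

Both steps have precedents. That good codes have nearly capacity-achieving empirical distributions is the theme of Shamai and Verdú [14]. Collins and Polyanskiy [15, Sec. V], in a dispersion converse for fading channels, use the fact that constraining the variance to lie below the dispersion lowers the capacity. The capacity-achieving output distribution serves as a reference measure, within larger mixtures, in [6] and [16]. The split over two decision regions goes back to Shannon, Gallager and Berlekamp [4, Theorem 5]. They estimate the two parts by Chebyshev's inequality under a tilted law, and Nakiboğlu [17] does so by the Berry–Esseen theorem. Each of our uses of Hölder's inequality can be read as a Rényi change-of-measure bound of the kind found in [18]–[20]. Deducing a lower bound from the local shape of a moment generating function is also the principle behind the Gärtner–Ellis theorem [21, Sec. 2.3]. Our contribution is the short converse obtained by combining these ideas. The direct part is standard and is included for completeness.

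Section II contains the definitions, the theorems and two textbook facts. The direct part is proved in Section III-A and the converse in Section III-B.

**Notation:** The alphabets $\mathcal X$ and $\mathcal Y$ are finite, and $\mathcal P(\mathcal X)$ is the set of distributions on $\mathcal X$. Vectors of length $n$ are set in boldface. For a channel $W$ from $\mathcal X$ to $\mathcal Y$, we write $W_x$ for $W(\cdot|x)$ and $PW$ for the output distribution induced by $P$. A superscript $n$ on a channel or distribution indicates its $n$-fold product. Mutual information and relative entropy are written $\mathrm I$ and $\mathrm D$. Logarithms are natural, and $\log 0=-\infty$.

## II. DEFINITIONS, STATEMENT OF THE MAIN RESULT AND AUXILIARY RESULTS

### A. Definitions

A *code* $(f,\varphi)$ of length $n$ with $M$ messages consists of an encoder $f:\{1,\dots,M\}\to\mathcal X^n$ and a decoder $\varphi:\mathcal Y^n\to\{1,\dots,M\}$. Its *rate* is $(\log M)/n$. Message $m$ has error probability

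$$e_m:=1-W^n(\varphi^{-1}(m)\,|\,f(m)).$$

The maximum and the average of the $e_m$ are denoted by $e(W,f,\varphi)$ and $\bar e(W,f,\varphi)$.

Let $\mathrm C:=\max_P \mathrm I(P;W)$ be the capacity, and let $\Pi\subseteq\mathcal P(\mathcal X)$ be the compact set of maximizers. The *dispersion* is

$$\sigma^2(W):=\min_{P\in\Pi}\sigma^2(P,W),\qquad \sigma^2(P,W):=\mathrm{Var}_{P\times W}\left[\log\frac{W(Y|X)}{PW(Y)}\right]. \tag{1}$$

### B. Statement of the Main Result

In both theorems, $W$ is any channel with $\sigma^2(W)>0$, and $\{\epsilon_n\}_{n\ge1}$ is any real sequence with

$$\epsilon_n\to0\qquad\text{and}\qquad\epsilon_n\sqrt n\to\infty. \tag{2}$$

*Theorem 2.1:* There are codes $(f_n,\varphi_n)$, $n\ge1$, of length $n$ and rate at least $\mathrm C-\epsilon_n$ such that

$$\limsup_{n\to\infty}\frac{\log e(W,f_n,\varphi_n)}{n\epsilon_n^2}\le-\frac1{2\sigma^2(W)}. \tag{3}$$

*Theorem 2.2:* Every sequence of codes $(f_n,\varphi_n)$ of length $n$ and rate at least $\mathrm C-\epsilon_n$ satisfies

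$$\liminf_{n\to\infty}\frac{\log\bar e(W,f_n,\varphi_n)}{n\epsilon_n^2}\ge-\frac1{2\sigma^2(W)}. \tag{4}$$

*Remark 2.1:* These are Theorems 2.1 and 2.2 of [1] at full strength. The channel may have zero entries, $\Pi$ need not be a singleton, and $n\epsilon_n^2$ may diverge arbitrarily slowly. $\diamond$

### C. Auxiliary Results

*Lemma 2.1* ([3, Sec. 4.5]): There is a distribution $Q$ on $\mathcal Y$ such that

$$d(x):=\mathrm D(W_x\|Q)\le\mathrm C\qquad\text{for all }x\in\mathcal X. \tag{5}$$

Moreover, every $P\in\Pi$ satisfies $PW=Q$, and $d(x)=\mathrm C$ whenever $P(x)>0$.

*Proof:* See the Appendix. ∎

We keep this $Q$ throughout. For pairs with $W(y|x)>0$, put

$$i(x,y):=\log\frac{W(y|x)}{Q(y)},$$

and let $i(\mathbf x,\mathbf y):=\sum_k i(x_k,y_k)$. By (5), $i(x,y)$ is finite, and hence bounded. If $Y\sim W_x$, then $i(x,Y)$ has mean $d(x)$. We denote its variance by $v(x)$ and put $\bar v(\mathbf x):=\frac1n\sum_k v(x_k)$.

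Since $d$ is constant on the support of each $P\in\Pi$, the law of total variance gives $\sigma^2(P,W)=\sum_xP(x)v(x)$ on $\Pi$. Thus the minimum in (1) is attained, and

$$\sigma^2(W)=\min_{P\in\Pi}\sum_xP(x)v(x). \tag{6}$$

Also, $\sigma^2(W)>0$ forces $\mathrm C>0$, because $\mathrm C=0$ would give $W_x=Q$ and $v(x)=0$ for all $x$.

*Lemma 2.2:* Let $\xi_1,\dots,\xi_n$ be independent with mean zero and $|\xi_k|\le b$. For $0\le t\le1$,

$$\log\mathbb E\,e^{t\sum_k\xi_k}=\frac{t^2}2\sum_k\mathrm{Var}\,\xi_k+O(nt^3),$$

where the implied constant depends only on $b$.

*Proof:* Write $\mathbb E\,e^{t\xi_k}=1+w_k$. Jensen's inequality gives $w_k\ge0$, and Taylor's theorem gives $w_k=\frac{t^2}2\mathrm{Var}\,\xi_k+O(t^3)$. Hence $|\log(1+w_k)-w_k|\le w_k^2/2=O(t^4)$. Summing over $k$ proves the claim. ∎

## III. PROOF OF THE RESULTS

### A. Proof of Theorem 2.1

Let $M:=\lceil e^{n(\mathrm C-\epsilon_n)}\rceil$ and $t:=\epsilon_n/\sigma^2(W)$. For all large $n$, we have $0<t\le1$ and $M\le2e^{n(\mathrm C-\epsilon_n)}$. For the finitely many other $n$, use any code with $M$ messages.

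Let $P$ attain the minimum in (1). Draw $2M$ codewords independently from $P^n$ and decode by maximum likelihood. Suppose that $\mathbf x$ is sent and $\mathbf y$ is received. Any other codeword $\mathbf X'$ has $\mathbb E\,W^n(\mathbf y|\mathbf X')=Q^n(\mathbf y)$. By Markov's inequality, its likelihood reaches $W^n(\mathbf y|\mathbf x)$ with probability at most $e^{-i(\mathbf x,\mathbf y)}$. By the union bound, some codebook therefore has average error probability at most

$$\mathbb E\min\{1,\,2Me^{-i(\mathbf X,\mathbf Y)}\}\le(2M)^t\,\mathbb E\,e^{-t\,i(\mathbf X,\mathbf Y)},\qquad(\mathbf X,\mathbf Y)\sim(P\times W)^n.$$

Keep its $M$ best messages, each of which has error probability at most twice the average. The resulting code satisfies

$$e(W,f_n,\varphi_n)\le8e^{-nt\epsilon_n}\,\mathbb E\,e^{t(n\mathrm C-i(\mathbf X,\mathbf Y))}=8\exp\left\{-\frac{n\epsilon_n^2}{2\sigma^2(W)}+O(n\epsilon_n^3)\right\}.$$

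The equality is Lemma 2.2 for the variables $\mathrm C-i(X_k,Y_k)$, which have mean zero and variance $\sigma^2(W)$. Together with (2), this gives (3). ∎

### B. Proof of Theorem 2.2

Let $M_n$ be the number of messages, and write $\bar e_n:=\bar e(W,f_n,\varphi_n)$. Pass to a subsequence along which the ratio in (4) tends to its lower limit. If that limit is zero, there is nothing to prove. Otherwise $\bar e_n\to0$, since $n\epsilon_n^2\to\infty$, and we assume this from now on. All limits below are taken along the subsequence.

The first step selects a single message from each code. The second bounds the error probability of that message.

*Lemma 3.1* (Choice of a Codeword): One can choose a message in each code whose codeword $\mathbf x=\mathbf x^{(n)}$ and decoding set $\mathcal D=\mathcal D^{(n)}$ satisfy

$$W^n(\mathcal D^c|\mathbf x)\le4\bar e_n,\qquad Q^n(\mathcal D)\le\frac4{M_n},\qquad\liminf_{n\to\infty}\bar v(\mathbf x)\ge\sigma^2(W). \tag{7}$$

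*Proof:* Averaged over the messages, the left sides of the first two conditions equal $\bar e_n$ and $1/M_n$. Each condition therefore fails for at most a quarter of the messages, and the set $G$ of messages that satisfy both has $|G|\ge M_n/2$. Choose a message in $G$ whose codeword $\mathbf x$ maximizes $\bar v$.

To verify the third condition, send a message drawn uniformly from $G$ and keep the same decoder. The error probability is at most $4\bar e_n$. Let $\mathbf X$ and $\mathbf Y$ be the channel input and output, and let $P_n$ be the average of the distributions of $X_1,\dots,X_n$. As in the usual weak converse, Fano's inequality, memorylessness and the concavity of $\mathrm I(\cdot\,;W)$ give

$$(1-4\bar e_n)\log|G|-\log2\le\mathrm I(\mathbf X;\mathbf Y)\le\sum_{k=1}^n\mathrm I(X_k;Y_k)\le n\,\mathrm I(P_n;W).$$

Hence $\mathrm I(P_n;W)\to\mathrm C$, so every limit point of $\{P_n\}$ in the compact set $\mathcal P(\mathcal X)$ lies in $\Pi$. By the choice of $\mathbf x$,

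$$\bar v(\mathbf x)\ge\mathbb E\,\bar v(\mathbf X)=\sum_{z\in\mathcal X}P_n(z)v(z),$$

and the third condition follows from (6). ∎

For the second step, fix $\mathbf x$ and $\mathcal D$ as in the lemma. Let $\mathbf Y\sim W^n(\cdot|\mathbf x)$ and

$$T:=\sum_{k=1}^n\big(d(x_k)-i(x_k,Y_k)\big).$$

Split $Z(t):=\mathbb E\,e^{tT}$ as $Z=A+B$, where

$$A(t):=\mathbb E\big[e^{tT}\mathbf 1\{\mathbf Y\notin\mathcal D\}\big],\qquad B(t):=\mathbb E\big[e^{tT}\mathbf 1\{\mathbf Y\in\mathcal D\}\big].$$

The error probability controls $A$ at $0$, and the rate controls $B$ at $1$. Indeed, $W^n(\mathbf y|\mathbf x)e^{-i(\mathbf x,\mathbf y)}=Q^n(\mathbf y)$ whenever $W^n(\mathbf y|\mathbf x)>0$, so (5) and (7) give

$$A(0)\le4\bar e_n,\qquad B(1)\le e^{n\mathrm C}Q^n(\mathcal D)\le4e^{n\epsilon_n}. \tag{8}$$

By Hölder's inequality, both $F=A$ and $F=B$ satisfy

$$F\big((1-h)s+hu\big)\le F(s)^{1-h}F(u)^h,\qquad0<h<1. \tag{9}$$

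Put $r:=\epsilon_n/\bar v(\mathbf x)$ and $N:=n\epsilon_n^2/\bar v(\mathbf x)$. Since $\bar v(\mathbf x)$ is bounded, and by (7) is eventually bounded away from zero, we have $r\to0$, $N\to\infty$ and $nr^3=o(N)$. Lemma 2.2 then gives, for each fixed $\lambda>0$,

$$\log Z(\lambda r)=N\left(\frac{\lambda^2}2+o(1)\right). \tag{10}$$

Fix $\kappa>1$ and let $n$ be large. Apply (9) to $B$ with $s=r$, $u=1$ and $h=(\kappa-1)r/(1-r)$, so that $(1-h)s+hu=\kappa r$. Here $h\to0$ and $hn\epsilon_n=N(\kappa-1+o(1))$. By (8) and (10),

$$B(\kappa r)\le Z(r)^{1-h}\,(4e^{n\epsilon_n})^h=\exp\left\{N\left(\kappa-\frac12+o(1)\right)\right\}. \tag{11}$$

Since $\kappa-\frac12<\frac{\kappa^2}2$, comparison with (10) shows that $B(\kappa r)/Z(\kappa r)\to0$. Thus $A(\kappa r)\ge Z(\kappa r)/2$ for large $n$.

Now apply (9) to $A$ with $s=0$, $u=\kappa^2r$ and $h=1/\kappa$. By (8),

$$\frac12Z(\kappa r)\le A(\kappa r)\le(4\bar e_n)^{1-1/\kappa}\,Z(\kappa^2r)^{1/\kappa}. \tag{12}$$

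In particular, $\bar e_n>0$. Taking logarithms and using (10), we obtain

$$\left(1-\frac1\kappa\right)\log(4\bar e_n)\ge N\left(\frac{\kappa^2-\kappa^3}2+o(1)\right),$$

and therefore

$$\frac{\log\bar e_n}{n\epsilon_n^2}\ge-\frac{\kappa^3+o(1)}{2\bar v(\mathbf x)}.$$

By (7), the lower limit of the right side is at least $-\kappa^3/(2\sigma^2(W))$. Letting $\kappa\downarrow1$ gives (4). ∎

*Remark 3.1:* Interpolating both $A$ and $B$ between $0$ and $1$ would give the usual data-processing inequality for Rényi divergence. In (11) and (12), one endpoint of each interpolation is instead placed close to $\kappa r$, where (10) applies. This is what produces the sharp constant. The constant factors lost along the way are harmless however slowly $n\epsilon_n^2$ grows. $\diamond$

## APPENDIX
### PROOF OF LEMMA 2.1

We recall the standard argument. For all distributions $P$ on $\mathcal X$ and $Q'$ on $\mathcal Y$,

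$$\sum_zP(z)\,\mathrm D(W_z\|Q')=\mathrm I(P;W)+\mathrm D(PW\|Q'). \tag{13}$$

Fix $P_0\in\Pi$ and let $Q:=P_0W$. For $x\in\mathcal X$ and $0<s<1$, let $P_s:=(1-s)P_0+s\delta_x$, where $\delta_x$ is the point mass at $x$. By (13),

$$\begin{aligned}\mathrm C\ge\mathrm I(P_s;W)&=(1-s)\sum_zP_0(z)\,\mathrm D(W_z\|P_sW)+s\,\mathrm D(W_x\|P_sW)\\&\ge(1-s)\,\mathrm C+s\,\mathrm D(W_x\|P_sW).\end{aligned}$$

Thus $\mathrm D(W_x\|P_sW)\le\mathrm C$. Letting $s\downarrow0$ gives (5), by lower semicontinuity of relative entropy.

For any $P\in\Pi$, (5) and (13) now give

$$\mathrm C\ge\sum_xP(x)d(x)=\mathrm C+\mathrm D(PW\|Q).$$

Hence $PW=Q$, and $d(x)=\mathrm C$ whenever $P(x)>0$. ∎
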